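\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pfin}{\mathcal{P}_{fin}(\mathbb{N})}
\newcommand{\ovw}{\mathsf{OVW}}
\newcommand{\fut}{\mathsf{FUT}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\acap}{\mathsf{ACA}_0^{+}}
\DeclareMathOperator{\FU}{FU}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{A computable analysis of ordered variable words in every dimension}
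\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ordered Variable Word theorem is a partition theorem for words, which Carlson extended to colorings of ordered $n$-variable words. The case $n=0$ is provable in $\aca$, whereas no elementary proof was known for $n\geq 1$. We give one, and obtain the theorem in $\acap$ for every dimension and every finite alphabet. We also construct, for each $n\geq 1$, a computable instance all of whose solutions are of DNC degree relative to $\emptyset^{(3n+1)}$. The same construction yields a computable instance of Hindman's theorem with no $\Sigma^0_4$ solution, and shows that Towsner's full-matches cannot always be chosen computable.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite non-empty alphabet, whose elements we call \emph{constants}, and let $x_0,x_1,\dots$ be variables outside $A$.

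\begin{definition}[Ordered variable word]
An \emph{ordered $n$-variable word} is a finite word over $A\cup\{x_i:i<n\}$ in which each of these variables occurs, and every occurrence of $x_i$ precedes every occurrence of $x_{i+1}$. An \emph{infinite ordered variable word} is an $\omega$-sequence $W$ over $A\cup\{x_i:i\in\Nb\}$ with the same two properties. For an ordered $n$-variable word $u$, the ordered $n$-variable word $W[u]$ is formed by cutting $W$ just before the first occurrence of $x_{|u|}$ and substituting $u(i)$ for $x_i$, for each $i<|u|$.
\end{definition}

\begin{statement}[Ordered Variable Word theorem in dimension $n$]
$\ovw^n(k,\ell)$ is the statement ``For every $\ell$-coloring of the ordered $n$-variable words over an alphabet of size $k$, there is an infinite ordered variable word $W$ such that the words $W[u]$, for $u$ an ordered $n$-variable word, all have the same color''. We write $\ovw^n$ for $\forall k\,\forall\ell\ \ovw^n(k,\ell)$.
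\end{statement}

Carlson and Simpson~\cite{CS} proved $\ovw^0$ in their work on the Dual Ramsey theorem. Carlson~\cite{Carlson} proved $\ovw^n$ for all $n$ with ultrafilters, and Furstenberg and Katznelson~\cite{FK} approached colorings of variable words through enveloping semigroups. Combinatorial proofs exist for colorings of words without variables~\cite{Karagiannis,BLP,ALMP,LP1}. For the higher dimensions, Liu and Patey~\cite{LP1} noted in 2026 that no elementary proof is known. This paper gives such a proof and analyses it in reverse mathematics.

\subsection{Reverse mathematics}
We use three subsystems of second-order arithmetic. These are the base theory $\rca$, the system $\aca$ of arithmetic comprehension, and the system $\acap$, which adds to $\aca$ the existence of the $\omega$-jump of every set. See Simpson~\cite{Simpson} for background. A coloring is an \emph{instance} of $\ovw^n$, and a word $W$ as in the statement is a \emph{solution}.

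Liu, Monin and Patey~\cite{LMP} proved $\ovw^0(2,\ell)$ in $\aca$, by showing that every PA degree over $\emptyset'$ computes a solution to each computable instance. Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{ALMP} proved $\ovw^0$ in $\aca$ for all alphabets. More recently, Liu and Patey~\cite{LP1} showed that $\ovw^0$ has low$_2$ solutions and does not imply $\aca$, and they proved the \emph{unordered} Carlson--Simpson lemma in $\aca$ in every dimension. Patey~\cite{Patey} determined the first-order part of $\ovw^0$. These results leave out the ordered theorem in dimension $n\geq1$, which is the subject of our main result.

\begin{theorem}\label{thm:main}
For every $n\in\omega$, $\acap\vdash\ovw^n$.
\end{theorem}

For $n=0$ the results above are stronger. For $n\geq1$, the statement $\ovw^n$ implies Hindman's theorem, whose best known upper bound has been $\acap$ since the work of Blass, Hirst and Simpson~\cite{BHS}. Replacing $\acap$ with $\aca$ in Theorem~\ref{thm:main} would therefore settle the strength of Hindman's theorem. We neither prove nor refute that this can be done.

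We do show that the computability-theoretic bounds of dimension $0$ fail in higher dimension. Improving on Miller and Solomon~\cite{MS}, Liu, Monin and Patey~\cite{LMP} built a computable instance of $\ovw^0(2,2)$ whose solutions are of DNC degree relative to $\emptyset'$. Each further dimension adds three jumps to this lower bound.

\begin{theorem}\label{thm:lower}
For all $n,k\geq1$, there is a computable instance of $\ovw^n(k,2)$ such that every solution computes a DNC function relative to $\emptyset^{(3n+1)}$.
\end{theorem}

The argument also gives a computable instance of Hindman's theorem with no $\Sigma^0_4$ solution. The best previous bound, due to Liao~\cite{Liao}, excluded $\Pi^0_3$ solutions. As a consequence, we answer negatively the question whether computable full-matches always exist, which is stated as open in~\cite{LP2}.

\subsection{Organization of the paper}
Section~\ref{sect:fut} recalls the link with the Finite Union Theorem. Section~\ref{sect:upper} contains the proof of Theorem~\ref{thm:main}, which uses no partition theorem other than the finite pigeonhole principle. Section~\ref{sect:lower} is devoted to the lower bounds and ends with open questions.

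\subsection{Notation}
Concatenation is written by juxtaposition, and $\varepsilon$ is the empty word. If $W$ and $U$ are infinite ordered variable words, substituting $U(i)$ for each $x_i$ in $W$ gives an infinite ordered variable word $W[U]$, and $W[U][u]=W[U[u]]$.

The set of non-empty finite subsets of $\Nb$ is $\Pfin$, and $S<T$ means $\max S<\min T$. A \emph{block sequence} is a sequence $H=(H_0<H_1<\cdots)$ in $\Pfin$, and $\FU(H)$ is the set of its non-empty finite unions. A function $h$ is \emph{DNC relative to $K$} if $h(e)\neq\Phi_e^K(e)$ for all $e$. Such a function is never $K$-computable.

\section{From the Ordered Variable Word theorem to the Finite Union Theorem}\label{sect:fut}

In dimension $0$, the binary Ordered Variable Word theorem follows from the Finite Union Theorem~\cite{LMP}. From dimension $1$ on, there is a well-known implication in the other direction, even for a one-letter alphabet.

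\begin{statement}[Finite Union Theorem]
$\fut_\ell$ is the statement ``For every $f:\Pfin\to\ell$, there is an infinite block sequence $H$ such that $f$ is constant on $\FU(H)$''.
\end{statement}

Through binary expansions, this is computably equivalent to Hindman's theorem on finite sums~\cite{BHS}.

\begin{definition}
The \emph{shape} of an ordered $n$-variable word $u$ is the tuple $(T_1,\dots,T_n,N)$, where $T_i$ is the set of positions of $x_{i-1}$ in $u$ and $N=|u|$. The \emph{block sequence of} an infinite ordered variable word $W$ is $H=(H_j)_{j\in\Nb}$, where $H_j$ is the set of positions of $x_j$ in $W$.
\end{definition}

The sequence $H$ is $W$-computable. The shapes of the words $W[u]$ are exactly the tuples $(T_1,\dots,T_n,N)$ such that
\begin{equation}\label{eq:shapes}
T_1<\dots<T_n \text{ belong to } \FU(H),\quad\text{and}\quad N=\min H_j>\max T_n\text{ for some }j.
\end{equation}

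\begin{proposition}[Folklore]
For every $n\geq1$, $\rca\vdash\forall\ell\,(\ovw^n(1,\ell)\to\fut_\ell)$.
\end{proposition}
\begin{proof}
Given $f:\Pfin\to\ell$, color each word of shape $(T_1,\dots,T_n,N)$ with $f(T_1)$. By~\eqref{eq:shapes}, the block sequence of any solution to this coloring is a solution to $f$.
\end{proof}

\section{A proof of the Ordered Variable Word theorem in every dimension}\label{sect:upper}

Throughout this section, $x$ is a single variable, $B=A\cup\{x\}$, and $V$ is the set of finite words over $B$ in which $x$ occurs. Given a word $w$ over $B$ and a symbol $b$, we write $w(b)$ for the result of substituting $b$ for $x$ in $w$. Thus $w(x)=w$. For a sequence $X=(w_0,w_1,\dots)\in V^\omega$ and a word $u=b_0\cdots b_{m-1}$, let
\[
X(u)=w_0(b_0)\cdots w_{m-1}(b_{m-1}),\qquad X_{\geq i}=(w_i,w_{i+1},\dots).
\]
The map $u\mapsto X(u)$ sends $V$ into $V$, and $X(u)(b)=X(u(b))$ for $u\in V$. Given $X,Y\in V^\omega$, there is a sequence $X\circ Y\in V^\omega$, computable in $X\oplus Y$, such that $(X\circ Y)(u)=X(Y(u))$ for all $u$.

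\begin{definition}
A finite coloring $c$, of $V$ or of the ordered $n$-variable words, is \emph{trimmed} if $c(wa)=c(w)$ for every $w$ in its domain and every $a\in A$.
\end{definition}

If $c$ is a trimmed coloring of $V$, then so is $c\circ X:u\mapsto c(X(u))$. We shall derive all dimensions from the following sequential statement in dimension $1$.

\begin{theorem}[$\acap$]\label{thm:seq}
Let $(c_N)_{N\in\Nb}$ be a sequence of trimmed colorings $c_N:V\to\ell_N$. There is a sequence $W=(w_0,w_1,\dots)\in V^\omega$ such that, letting $N_i=|w_0\cdots w_{i-1}|$, the coloring $c_{N_i}\circ W_{\geq i}$ is constant for every $i$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove $\ovw^n$ for trimmed colorings, by external induction on $n$. For $n=0$, a trimmed coloring is constant.

Let $c$ be a trimmed coloring of the ordered $(n+1)$-variable words. For $v\in V$, let $c_N(v)$ be the finite function $s\mapsto c(s\,v(x_n))$, where $s$ ranges over the ordered $n$-variable words of length $N$. Each $c_N$ is a trimmed finite coloring. Let $W=(w_i)$ be given by Theorem~\ref{thm:seq}, and identify it with the infinite ordered variable word $w_0(x_0)w_1(x_1)\cdots$. Then $W[u]$ is the word $W(u)$ followed by constants. Hence, for an ordered $n$-variable word $s$ of length $i$ and for $t\in V$,
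\[
c\big(W[s\,t(x_n)]\big)=c_{N_i}\big(W_{\geq i}(t)\big)\big(W(s)\big).
\]
This value does not depend on $t$. Call it $d(s)$. Taking $t=ax$ shows that $d(sa)=d(s)$, so $d$ is trimmed, and has a solution $U$ by the induction hypothesis.

Let $u$ be an ordered $(n+1)$-variable word, and let $s$ be its part before the first $x_n$. Then $U[u]=U[s]\,t(x_n)$ for some $t\in V$, so $c(W[U[u]])=d(U[s])$. Thus $W[U]$ is a solution to $c$, which completes the induction.

Now let $c$ be an arbitrary finite coloring of the ordered $n$-variable words. Color each ordered $(n+1)$-variable word with the $c$-color of its part before the first $x_n$. This coloring is trimmed, so it has a solution $W$. The part of $W[ux_n]$ before the first $x_n$ is $W[u]$, so $W$ is a solution to $c$.
\end{proof}

The proof of Theorem~\ref{thm:seq} follows the scheme of Towsner's proof of Hindman's theorem~\cite{Towsner}, which was adapted to colorings of words in~\cite{BLP,LP1}. There, the basic step is supplied by the Hales--Jewett theorem. It cannot be used in the same way here: applied over $B$, it returns a line whose fixed letters may include $x$, and these letters change when a constant is substituted for $x$. We replace it with Lemma~\ref{lem:focus}, which involves two nested minimal sets, one for $B$ and one for $A$.

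Fix a number $\ell$ of colors. A \emph{state of length $N$} is a function $\theta:B^N\to\ell$. For a word $v$ over $B$ with $|v|\leq N$, let $v\cdot\theta$ be the state $s\mapsto\theta(sv)$, of length $N-|v|$. Note that $uv\cdot\theta=u\cdot(v\cdot\theta)$.

\begin{definition}
Let $D$ be either $A$ or $B$. A state $\theta'$ \emph{$D$-reaches} $\theta$ if $v\cdot\theta'=\theta$ for some possibly empty word $v$ over $D$. A set of states is \emph{$D$-invariant} if it contains every state that one of its members $D$-reaches. It is \emph{$D$-minimal} if it is infinite and $D$-invariant, and each of its members is $D$-reached by all but finitely many of its members.
\end{definition}

There are finitely many states of each length. So a $D$-invariant set is infinite if and only if it contains states of every length.

\begin{lemma}[$\aca$]\label{lem:minimal}
Every infinite $D$-invariant set $Z$ has a $D$-minimal subset.
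\end{lemma}
\begin{proof}
For a finite set $E$ of states, let $Z_E$ be the set of members of $Z$ which $D$-reach no member of $E$. This set is $D$-invariant. Enumerate all states as $\theta_0,\theta_1,\dots$. Let $E_0=\emptyset$. Let $E_{i+1}=E_i\cup\{\theta_i\}$ if $Z_{E_i\cup\{\theta_i\}}$ is infinite, and $E_{i+1}=E_i$ otherwise. This recursion is computable in $Z''$.

The set $M=\bigcap_iZ_{E_i}$ is $D$-invariant. At each length it is a decreasing intersection of non-empty finite sets, so $M$ is infinite. If $\theta_i\in M$, then $\theta_i\notin E_{i+1}$, so $Z_{E_i\cup\{\theta_i\}}$ is finite. Hence all but finitely many members of $M\subseteq Z_{E_i}$ $D$-reach $\theta_i$.
\end{proof}

Here is the main combinatorial lemma. Its inductive step is the classical color-focusing argument, in the dynamical form of~\cite{BPT}. The point is to begin the induction with the letter $x$, so that only letters of $A$ are ever frozen into constants.

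\begin{lemma}[$\aca$]\label{lem:focus}
Let $M$ be $B$-minimal and let $M_0\subseteq M$ be $A$-minimal. For every $\theta\in M_0$, there are $\theta'\in M_0$ and $w\in V$ such that $w(b)\cdot\theta'=\theta$ for all $b\in B$.
\end{lemma}
\begin{proof}
For $\{x\}\subseteq C\subseteq B$, let $P(C)$ be the conclusion of the lemma with $b$ restricted to $C$. We prove $P(C)$ by arithmetic induction on the size of $C$.

For $P(\{x\})$, fix $\theta\in M_0$. Choose $\eta\in M$ so long that $x\cdot\eta$ $B$-reaches $\theta$, say $vx\cdot\eta=\theta$. Then choose $\theta'\in M_0$ so long that it $B$-reaches $\eta$, say $v'\cdot\theta'=\eta$. The word $w=vxv'$ is as required.

Assume $P(C)$, and fix $a\in A$ and $\theta\in M_0$. Choose $N$ such that every state of length $N$ in $M_0$ $A$-reaches $\theta$, and let $r$ be the number of states of length $N$. Start with any $\theta_0\in M_0$ of length $N$. Applying $P(C)$ repeatedly, we get $\theta_1,\dots,\theta_r\in M_0$ and $w_0,\dots,w_{r-1}\in V$ such that
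\[
w_i(b)\cdot\theta_{i+1}=\theta_i\qquad(i<r,\ b\in C).
\]
For $i\leq r$, let $\eta_i=w_0(a)\cdots w_{i-1}(a)\cdot\theta_i$. These $r+1$ states have length $N$, and they belong to $M_0$ by $A$-invariance. Choose $i<j$ with $\eta_i=\eta_j$, and let
\[
w=w_0(a)\cdots w_{i-1}(a)\,w_i\cdots w_{j-1}\in V.
\]
Then $w(b)\cdot\theta_j=\eta_i$ for $b\in C$, and $w(a)\cdot\theta_j=\eta_j=\eta_i$. By the choice of $N$, there is a word $z$ over $A$ with $z\cdot\eta_i=\theta$. The state $\theta_j$ and the word $zw$ witness $P(C\cup\{a\})$ for $\theta$.
\end{proof}

\begin{definition}
A number $N$ is a \emph{matching length} for a trimmed coloring $c$ of $V$ if for every $v\in V$, there is some $w\in V$ of length $N$ such that $c(w(b)v)=c(w)$ for all $b\in B$.
\end{definition}

\begin{lemma}[$\aca$]\label{lem:dichotomy}
For every trimmed coloring $c:V\to\ell$, there is some $X\in V^\omega$ such that either $c\circ X$ has a matching length, or $c\circ X$ takes fewer values than $c$.
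\end{lemma}
\begin{proof}
For $v\in V$ and $N\in\Nb$, let $c^N_v$ be the state $s\mapsto c(sv)$ of length $N$. Since $b\cdot c_v^{N+1}=c^N_{bv}$, these states form an infinite $B$-invariant set. Let $M$ be a $B$-minimal subset of it, given by Lemma~\ref{lem:minimal}.

Say that $w\in V$ \emph{matches} a state $\theta$ of length $|w|$ if $\theta(w(b))=c(w)$ for all $b\in B$. Let $Q$ be the set of states in $M$ that no word matches. If $a\in A$ and $w$ matches $a\cdot\theta$, then $wa$ matches $\theta$, because $c$ is trimmed. Hence $Q$ is $A$-invariant.

\smallskip
\emph{Case 1: $Q$ is finite.} Choose $N$ such that every state of length $N$ in $M$ is matched. Since $M$ has states of every length, we can successively choose $y_0,y_1,\ldots\in V$ such that
\[
c^{L_i}_{y_i}\in M,\qquad\text{where }L_i=N+|y_0\cdots y_{i-1}|.
\]
Let $Y=(y_0,y_1,\dots)$, and let $X$ consist of $N$ copies of the word $x$ followed by $Y$.

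Fix $v\in V$. Write $v=sxz$ with $z$ a word over $A$, and let $i=|s|$. The word $Y(v)$ is $Y(s)y_i$ followed by constants, so
\[
c^N_{Y(v)}=Y(s)\cdot c^{L_i}_{y_i}\in M.
\]
Let $w$ match this state. Then, for all $b\in B$,
\[
c\big(X(w(b)v)\big)=c\big(w(b)Y(v)\big)=c(w)=c\big(X(w)\big).
\]
So $N$ is a matching length for $c\circ X$.

\smallskip
\emph{Case 2: $Q$ is infinite.} By Lemma~\ref{lem:minimal}, $Q$ has an $A$-minimal subset $M_0$. Let $\theta_0\in M_0$ have length $0$. The color $j=\theta_0(\varepsilon)$ is a value of $c$. Iterating Lemma~\ref{lem:focus}, we obtain $\theta_1,\theta_2,\ldots\in M_0$ and $X=(w_0,w_1,\dots)\in V^\omega$ such that $w_i(b)\cdot\theta_{i+1}=\theta_i$ for all $i$ and all $b\in B$. It follows that $\theta_m(X(u))=j$ for every $u\in B^m$.

Let $u\in V$ have length $m$, and let $w=X(u)$. Then $\theta_m(w(b))=\theta_m(X(u(b)))=j$ for all $b\in B$. As $w$ does not match $\theta_m$, we have $c(w)\neq j$. So $c\circ X$ omits the color $j$.
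\end{proof}

It remains to iterate this lemma. This is the only place where the $\omega$-jump is used.

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Let $G$ code the sequence of colorings. Since $G^{(\omega)}$ exists, the sets computable in some $G^{(k)}$ form a countable coded $\omega$-model $\Mcal$ of $\aca$. Quantifiers over $\Mcal$ are number quantifiers over indices, so arithmetic induction applies to formulas containing them.

For every trimmed coloring $d\in\Mcal$ of $V$, there is some $Y\in\Mcal$ such that $d\circ Y$ has a matching length. Indeed, choose $Y_0\in\Mcal$ such that $d\circ Y_0$ takes as few values as possible, and apply Lemma~\ref{lem:dichotomy} to $d\circ Y_0$ inside $\Mcal$. The second alternative is impossible, so the first one holds.

Call a finite sequence $(w_0,\dots,w_n)$ in $V$ a \emph{partial solution with colors $(\gamma_0,\dots,\gamma_n)$} if, for every $i\leq n$ and all $b_i,\dots,b_n\in B$ of which at least one is $x$,
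\[
c_{|w_0\cdots w_{i-1}|}\big(w_i(b_i)\cdots w_n(b_n)\big)=\gamma_i.
\]
Since the colorings are trimmed, appending constants to $w_n$ does not affect this property, and initial segments of partial solutions are partial solutions with the corresponding colors. In particular, an infinite sequence whose initial segments are all partial solutions satisfies the theorem.

We construct numbers $0=N_0<N_1<\cdots$ and sequences $X_0,X_1,\ldots\in V^\omega\cap\Mcal$ with the following property.
\begin{quote}
$(*)_n$\quad For every $u\in V$, there is a sequence $\sigma=(w_0,\dots,w_{n-1})$ in $V$, with $|w_i|=N_{i+1}-N_i$ for $i<n$, such that $(\sigma,X_n(u))$ is a partial solution.
\end{quote}
Every sequence of length $1$ is a partial solution, so $X_0=(x,x,\dots)$ satisfies $(*)_0$.

Assume $(*)_n$. For $u\in V$, let $d(u)=(\sigma,\bar\gamma)$, where $\sigma$ is the least witness of $(*)_n$ for $u$, and $\bar\gamma$ lists the colors of $(\sigma,X_n(u))$. This is a trimmed finite coloring in $\Mcal$. Choose $Y\in\Mcal$ and a matching length $m$ for $d\circ Y$. Write $Z=X_n\circ Y=(z_0,z_1,\dots)$, and set
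\[
N_{n+1}=N_n+|z_0\cdots z_{m-1}|,\qquad X_{n+1}=Z_{\geq m}.
\]

\begin{claim}
Property $(*)_{n+1}$ holds.
\end{claim}
\begin{proof}
Fix $u\in V$. There is some $w\in V$ of length $m$ such that $d\circ Y$ takes the same value $(\sigma,\bar\gamma)$ on $w$ and on all the words $w(b)u$, for $b\in B$. Let $\sigma=(w_0,\dots,w_{n-1})$, $w_n=Z(w)$ and $v=X_{n+1}(u)$. Then $|w_n|=N_{n+1}-N_n$ and $Z(w(b)u)=w_n(b)v$. By the definition of $d$, the sequences
\[
(\sigma,w_n)\qquad\text{and}\qquad(\sigma,w_n(b)v)\quad(b\in B)
\]
are all partial solutions with colors $\bar\gamma$.

We check that $(\sigma,w_n,v)$ is a partial solution. There is nothing to prove for the index $n+1$. Let $i\leq n$, and consider a word $w_i(b_i)\cdots w_n(b_n)v(b)$ in $V$. If $b=x$, its $c_{N_i}$-color is $\gamma_i$, because $(\sigma,w_n(b_n)v)$ has colors $\bar\gamma$. If $b\in A$, it has the same $c_{N_i}$-color as $w_i(b_i)\cdots w_n(b_n)$. This color is $\gamma_i$, because $(\sigma,w_n)$ has colors $\bar\gamma$.
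\end{proof}

Property $(*)_n$ is arithmetic in the code of $\Mcal$. At each step, choose the least pair, consisting of a number $N_{n+1}$ and an index for $X_{n+1}$, which satisfies $(*)_{n+1}$. The sequence $(N_n)$ then exists by arithmetic comprehension and induction.

Consider the tree of all partial solutions $(w_0,\dots,w_n)$ with $|w_i|=N_{i+1}-N_i$ for every $i\leq n$. It is finitely branching, and it is infinite by the properties $(*)_n$. K\"onig's lemma provides a path, which is the required sequence $W$.
\end{proof}

When the sequence $(c_N,\ell_N)$ is computable, $\Mcal$ consists of the arithmetic sets, and $\emptyset^{(\omega)}$ decides $(*)_n$ uniformly in an arithmetic index for $X_n$. The sequence $(N_n)$ is then $\emptyset^{(\omega)}$-computable, so every PA degree over $\emptyset^{(\omega)}$ computes a sequence $W$ as in Theorem~\ref{thm:seq}.

\section{Difficult instances of the Ordered Variable Word theorem}\label{sect:lower}

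We prove Theorem~\ref{thm:lower} together with its counterpart for finite unions.

\begin{theorem}\label{thm:fut-lower}
There is a computable instance of $\fut_2$ such that every solution computes a DNC function relative to $\emptyset'''$.
\end{theorem}

These are statements of computability theory, so we may use ultrafilters to verify them. Call an ultrafilter $p$ on $\Pfin$ \emph{idempotent} if it contains $\{T:\min T>k\}$ for every $k$, and
\[
\lim_{Z\to p}f(Z)=\lim_{S\to p}\,\lim_{T\to p}f(S\cup T)
\]
for every finite coloring $f$ of $\Pfin$. For every infinite block sequence $H$, some idempotent ultrafilter contains $\FU(H)$; see~\cite[Lemma~5.11]{HS}.

Whenever we write an iterated limit over $\Nb$, all the inner limits are assumed to exist. The key step is that a single finite set can evaluate a triple limit. The construction refines the counting of short gaps introduced by Blass, Hirst and Simpson~\cite{BHS}.

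\begin{lemma}\label{lem:triple}
There is a map $\Lambda$ which sends each $g:\Nb^3\to2$ to a coloring $\Lambda g:\Pfin\to2$, and has the following properties.
\begin{enumerate}
\item $(\Lambda g)(Z)$ is uniformly computable from $Z$ and the restriction of $g$ to $[0,\max Z]^3$.
\item If $\lim_l\lim_m\lim_s g(l,m,s)=b$, then $\lim_{Z\to p}(\Lambda g)(Z)=b$ for every idempotent $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{gap} of $Z$ is a pair $(m,s)$ of consecutive elements of $Z$. It is \emph{live at} $t\geq s$ if, for all $l,k\leq m$, the function $g(l,k,\cdot)$ is constant on $[s,t]$. It is \emph{long} if it is live at every $t\geq s$. The following is immediate from the definition.
\begin{quote}
$(\dagger)$\quad Suppose a gap $\gamma$ precedes a gap $\gamma'=(m',s')$. If $\gamma$ is live at $s'$ and $\gamma'$ is live at $t$, then $\gamma$ is live at $t$.
\end{quote}

The \emph{live gaps of $Z$} are its gaps which are live at $\max Z$. List them in increasing order as $\gamma_1,\dots,\gamma_r$. A \emph{cut} of $Z$ is a gap $\gamma_{2j}$ with $2\leq 2j<r$. Its \emph{label} is $g(l,m,s)$, where $l$ is the left endpoint of $\gamma_{2j}$ and $(m,s)=\gamma_{2j+1}$. A cut splits $Z$ into two non-empty sets $S<T$.

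Define $f=\Lambda g$ by recursion on $|Z|$. If $Z$ has no cut, let $f(Z)=0$. Otherwise let
\begin{equation}\label{eq:cut}
f(Z)=f(S)+f(T)+\lambda\pmod 2,
\end{equation}
where the first cut $\gamma_2$ has label $\lambda$ and splits $Z$ into $S<T$. Property (1) is clear.

\begin{claim}\label{claim:cut}
Equation~\eqref{eq:cut} holds for every cut of $Z$, with the corresponding splitting and label.
\end{claim}
\begin{proof}
We use induction on $|Z|$. Consider a cut $\gamma_{2j}$ with $j>1$. Let $\gamma_2$ and $\gamma_{2j}$ have labels $\lambda$ and $\lambda'$, and let them split $Z$ into $Z_0<Z_1<Z_2$.

The live gaps of $Z_1\cup Z_2$ are $\gamma_3,\dots,\gamma_r$. So $\gamma_{2j}$ is a cut of $Z_1\cup Z_2$, again with label $\lambda'$.

The gaps $\gamma_1,\gamma_2,\gamma_3$ are live gaps of $Z_0\cup Z_1$. By $(\dagger)$, every live gap of $Z_0\cup Z_1$ which precedes $\gamma_3$ is a live gap of $Z$. So these are the first three live gaps of $Z_0\cup Z_1$, and its first cut is $\gamma_2$, with label $\lambda$. By the definition of $f$ and the induction hypothesis, we get modulo $2$
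\begin{align*}
f(Z)&=f(Z_0)+f(Z_1\cup Z_2)+\lambda\\
&=f(Z_0)+f(Z_1)+f(Z_2)+\lambda'+\lambda=f(Z_0\cup Z_1)+f(Z_2)+\lambda'.\qedhere
\end{align*}
\end{proof}

Now assume the hypothesis of (2), and let $\nu(Z)$ be the number of long gaps of $Z$. Fix $S$. If $\min T$ is large enough, then the gap $(\max S,\min T)$ is long, and the gaps of $S$ which are live at $\max T$ are exactly its long gaps. In particular $\nu(S\cup T)=\nu(S)+\nu(T)+1$. Since $p$ is idempotent, $\nu(Z)$ is odd for $p$-almost all $Z$.

Let $S$ be such that $\nu(S)$ is odd and $\lim_m\lim_sg(\max S,m,s)=b$. This holds for $p$-almost all $S$. Let $T$ be such that $\nu(T)$ is odd and $\min T$ is large enough relative to $S$. This holds for $p$-almost all $T$. Then $(\max S,\min T)$ has the even index $\nu(S)+1$ among the live gaps of $S\cup T$. It is not the last one, since $T$ has a long gap. Hence it is a cut.

Let $(m,s)$ be the next live gap. It equals or precedes the first long gap of $T$, so it is long by $(\dagger)$. As $m\geq\min T$ is large, the label of the cut is
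\[
g(\max S,m,s)=\lim_tg(\max S,m,t)=b.
\]
By Claim~\ref{claim:cut}, $f(S\cup T)=f(S)+f(T)+b$ modulo $2$. Writing $q=\lim_{Z\to p}f(Z)$, idempotence gives $q=q+q+b$ modulo $2$. So $q=b$.
\end{proof}

\begin{lemma}\label{lem:guess}
Let $n\geq1$. There is a computable $\{0,1\}$-valued function $\beta$ such that, for every $e$ and every idempotent $p$,
\[
\lim_{T_1\to p}\cdots\lim_{T_n\to p}\ \lim_{N\to\infty}\beta(e,T_1,\dots,T_n,N)=\emptyset^{(3n+1)}(e).
\]
There is also a computable function $\beta$ such that $\lim_{T\to p}\beta(e,T)=\emptyset'''(e)$ for all such $e$ and $p$.
\end{lemma}
\begin{proof}
By the limit lemma, there is a computable $\{0,1\}$-valued function $g_n$ such that
\[
\emptyset^{(3n+1)}(e)=\lim_{\bar a_1}\cdots\lim_{\bar a_n}\lim_N g_n(e,\bar a_1,\dots,\bar a_n,N),
\]
where each $\bar a_i$ is a triple and $\lim_{\bar a_i}$ is a triple limit. Let $G_i(e,\bar a_1,\dots,\bar a_i)$ be the result of taking the limits in $\bar a_{i+1},\dots,\bar a_n,N$ only. For $i=n,\dots,1$, define
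\[
g_{i-1}(e,\bar a_1,\dots,\bar a_{i-1},T_i,\dots,T_n,N)=\Lambda\big(g_i(e,\bar a_1,\dots,\bar a_{i-1},\,\cdot\,,T_{i+1},\dots,T_n,N)\big)(T_i).
\]
We show by downward induction that the iterated limit of $g_i$ in $T_{i+1},\dots,T_n,N$ is $G_i$. This is clear for $i=n$. For fixed $T_i$, the value of $g_{i-1}$ is a fixed Boolean function of finitely many values of $g_i$, by Lemma~\ref{lem:triple}(1). So its iterated limit in $T_{i+1},\dots,T_n,N$ is $\Lambda(G_i(e,\bar a_1,\dots,\bar a_{i-1},\cdot))(T_i)$. By Lemma~\ref{lem:triple}(2), the limit of this along $p$ is $G_{i-1}$.

Take $\beta=g_0$. The second assertion is proved in the same way, with $n=1$ and without $N$.
\end{proof}

We now diagonalize using these guesses. The device which meets many requests with only two colors is due to Liao~\cite{Liao}.

\begin{proof}[Proof of Theorems~\ref{thm:lower} and~\ref{thm:fut-lower}]
For Theorem~\ref{thm:lower}, let $K=\emptyset^{(3n+1)}$ and let $\tau$ range over the tuples $(T_2,\dots,T_n,N)$. For Theorem~\ref{thm:fut-lower}, let $K=\emptyset'''$ and let $\tau$ be the empty tuple. With $\beta$ as in Lemma~\ref{lem:guess}, put $K_{T,\tau}=\{e:\beta(e,T,\tau)=1\}$.

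Each pair $(T,\tau)$ \emph{requests} finitely many sets, as follows. Consider the indices $e<\min T$ in increasing order. Suppose that $\Phi_e^{K_{T,\tau}}(e)$ halts within $\min T$ steps, and outputs the code of a sequence $S_0<\dots<S_e$ with $S_e<T$. Then request the first $S_j$ whose maximum differs from the maxima of the sets requested so far. There is one, since at most $e$ sets have been requested. Thus, for each $m<\min T$, at most one requested set has maximum $m$.

For $m<\min T$, define $\kappa(m,T,\tau)$ modulo $2$ by recursion on $m$. If $(T,\tau)$ requests a set $S$ with $\max S=m$, let
\[
\kappa(m,T,\tau)=1+\sum_{i\in S,\ i<m}\kappa\big(i,(S\cup T)\cap(i,\infty),\tau\big).
\]
Otherwise let $\kappa(m,T,\tau)=0$. Define the computable coloring
\[
c(Z,\tau)=\sum_{m\in Z,\ m<\max Z}\kappa\big(m,Z\cap(m,\infty),\tau\big)\pmod 2.
\]
If $(T,\tau)$ requests $S$, then the terms of $c(S\cup T,\tau)$ with $m\in S$ add up to $1$, and the remaining terms add up to $c(T,\tau)$. Hence
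\begin{equation}\label{eq:request}
c(S\cup T,\tau)\neq c(T,\tau).
\end{equation}
The instance of $\fut_2$ is $c$ itself. The instance of $\ovw^n(k,2)$ colors each word by applying $c$ to its shape.

Fix a solution and let $H$ be its block sequence. Let $h(e)$ be the code of $(H_0,\dots,H_e)$. The solution computes $h$, and we show that $h$ is DNC relative to $K$. Suppose that $\Phi_e^K(e)=h(e)$.

Let $p$ be an idempotent ultrafilter containing $\FU(H)$. Apply Lemma~\ref{lem:guess} to the finitely many oracle queries of this computation. We can then successively choose $T=T_1$ and the entries of $\tau$ so that:
\begin{itemize}
\item $T\in\FU(H)$, and $(T,\tau)$ satisfies~\eqref{eq:shapes} in the case of Theorem~\ref{thm:lower};
\item $\min T$ exceeds $e$, $\max H_e$ and the length of the computation;
\item $K_{T,\tau}$ agrees with $K$ on all the queries.
\end{itemize}
Then $(T,\tau)$ requests $H_j$ for some $j\leq e$. Both $(T,\tau)$ and $(H_j\cup T,\tau)$ must have the color of the solution, which contradicts~\eqref{eq:request}.
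\end{proof}

\begin{corollary}
There is a computable $2$-coloring of $\Nb$ for which no infinite $\Sigma^0_4$ set has monochromatic finite sums.
\end{corollary}
\begin{proof}
Transfer the coloring of Theorem~\ref{thm:fut-lower} to $\Nb$ by binary expansion. An infinite $\Sigma^0_4$ solution would have an infinite $\emptyset'''$-computable subset. This subset would compute a solution to the instance of $\fut_2$, and hence a DNC function relative to $\emptyset'''$, which is impossible.
\end{proof}

The proof in~\cite{LMP} stays within $\aca$ because its successive auxiliary colorings are all computable. The corresponding plan for Hindman's theorem is to find computable full-matches. Following Towsner~\cite{Towsner}, a finite set $F\subseteq\Pfin$ \emph{full-matches} an infinite block sequence $X$ for $f$ if the members of $F$ precede those of $X$, and for every $T\in\FU(X)$ there is some $S\in F$ with $f(S)=f(S\cup T)=f(T)$. This plan cannot succeed.

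\begin{corollary}
There is a computable finite coloring of $\Pfin$ for which no finite set full-matches a computable infinite block sequence.
\end{corollary}
\begin{proof}
Suppose otherwise, and let $f_0$ be the coloring of Theorem~\ref{thm:fut-lower}. For a block sequence $X$, write $X[T]$ for the union of the blocks of $X$ with index in $T$. Given a computable $f_n$, choose $F_n$ and a computable $X_n$ such that $F_n$ full-matches $X_n$ for $f_n$. Let $f_{n+1}(T)$ be the least $S\in F_n$ such that
\[
f_n(S)=f_n(S\cup X_n[T])=f_n(X_n[T]).
\]
Being a full-match is a $\Pi^0_2$ property of the indices, so $\emptyset''$ can make all these choices. In particular, it computes the sequence of finite sets $E_n=\{X_0[\cdots X_{n-1}[S]\cdots]:S\in F_n\}$.

If $f_{n+1}$ is constantly $S$ on the finite unions of $T_0<\dots<T_r$, then $f_n$ is constant on the finite unions of $S<X_n[T_0]<\dots<X_n[T_r]$. Start from any member of $F_n$ and apply this observation $n$ times. We obtain a block sequence in $E_0\times\dots\times E_n$ whose finite unions are $f_0$-monochromatic. Such sequences therefore form an infinite tree which is $\emptyset''$-computable and $\emptyset''$-computably bounded. It has a $\emptyset'''$-computable path, contradicting Theorem~\ref{thm:fut-lower}.
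\end{proof}

A gap remains between Theorems~\ref{thm:main} and~\ref{thm:lower}. The answer to the first question below is positive for $n=0$, by~\cite{LMP,ALMP,LP1}.

\begin{question}
Let $n\geq1$. Is $\ovw^n$ provable in $\aca$? Does every PA degree over $\emptyset^{(3n+1)}$ compute a solution to each computable instance?
\end{question}

\begin{question}
Does Hindman's theorem imply $\ovw^1$ over $\rca$?
\end{question}

\end{document}
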